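# A short proof of the best-of-many-worlds theorem for online fair allocation

Claude

*Autonomous unpublished manuscript*

**Abstract.** PACE gives each arriving item to the agent whose weighted relative gain is largest. Yang, Liao, Gao and Kroer proved that it converges to the Nash-welfare optimum under i.i.d., ergodic and block-independent arrivals, and is approximately fair and efficient under restricted adversarial arrivals. Their convergence proof first confines the trajectory away from the singularity of the logarithm, and then conditions on that event. We show that both steps are unnecessary. A clipped logarithm satisfies a one-step inequality at every state, including zero, and summing this inequality gives the theorem. We recover the guarantees in all the input models, with better stochastic bounds. We also show that the optimal mean-square rate is $\Theta(1/t)$, answering a question of theirs.

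## 1. Setting and results

### The model

There are $n$ agents with weights $B_i>0$. Item $\tau=1,\dots,t$ has a bounded value vector $v^\tau$. By scaling, assume $v^\tau\in[0,1]^n$ and $\min_iB_i=1$. Put $S=\sum_iB_i\ge n$.

PACE starts from $U^0=0$ and gives item $\tau$ to the least-indexed agent $w$ maximizing the score $B_wv_w^\tau/U_w^{\tau-1}$. Here $0/0=0$ and $a/0=\infty$ for $a>0$. Write
$$g^\tau=v_w^\tau e_w,\qquad U^\tau=U^{\tau-1}+g^\tau,\qquad \bar u^\tau=U^\tau/\tau,\qquad \bar u^0=0 .$$
Let $\beta(u)=(B_i/u_i)_i$. The *pacing multipliers* are $\beta^{t+1}=\beta(\bar u^t)$. All averaged utility vectors lie in $\Sigma=\{u\ge0:\sum_iu_i\le1\}$, which has diameter at most $\sqrt2$.

For random arrivals, let $Q$ be the average of the laws of $v^1,\dots,v^t$. As in [1], assume $\mu=\min_i\mathbb E_Qv_i>0$.

Let $K$ be the compact convex set of vectors $(\mathbb E_Q[v_ix_i(v)])_i$, where $x(v)\in\Sigma$ is a fractional allocation rule. Let $K^\gamma$ be the same set for the empirical distribution of the $t$ items. The benchmarks $u^*$ and $u^\gamma$ maximize $\mathrm{NW}(u)=\prod_iu_i^{B_i/S}$ over $K$ and $K^\gamma$ respectively. Put $\beta^*=\beta(u^*)$ and $\beta^\gamma=\beta(u^\gamma)$.

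Write $U_i=U_i^t$ and $W_i=\sum_\tau v_i^\tau$. Let $T_k$ be the set of items that $k$ wins, and let $U_{ik}=\sum_{\tau\in T_k}v_i^\tau$. Let $\eta$ be the largest of the following four errors.

- **Envy:** $\max_{i,k}(U_{ik}/B_k-U_i/B_i)$.
- **Proportionality:** $\max_i(B_iW_i/S-U_i)$.
- **Nash welfare:** $t\,(\mathrm{NW}(u^\gamma)-\mathrm{NW}(\bar u^t))$.
- **Core:** the infimum of $a\ge0$ such that no coalition $C$ can give each member at least $U_i+a$, and some member more, using a fraction $B(C)/S$ of each item. Here $B(C)=\sum_{i\in C}B_i$.

### The theorems

Throughout, put
$$h=16S/\mu^2,\qquad R_t=h^2(1+\log t)/t .$$

**Theorem 1 (i.i.d. arrivals).**

(a) $\mathbb E\|\bar u^t-u^*\|^2$ and $\mathbb E\|\bar u^t-u^\gamma\|^2$ are at most $8R_t$.

(b) For $t\ge2h/\mu$ there is an event $A$ with $\Pr(A^c)\le(n+1)e^{-\mu^2t/8}\le2/t$ such that $\mathbb E[\|\beta^{t+1}-\beta^*\|^2\mid A]$ and $\mathbb E[\|\beta^{t+1}-\beta^\gamma\|^2\mid A]$ are at most $9h^2R_t$.

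(c) $\mathbb E\eta\le5t\sqrt{R_t}$.

A threshold of order $n$ is necessary in (b), since some multiplier is infinite when $t<n$.

The two dependent models of [1] are as follows.

- **Ergodic:** for $\tau>L$, the law of $v^\tau$ given $v^1,\dots,v^{\tau-L}$ is within total variation distance $\delta$ of $Q$.
- **Block:** time is split into independent intervals $I$ of length at most $L$. Their average marginals $Q_I$ satisfy $\sum_I|I|\,\|Q_I-Q\|_{\rm TV}\le\delta t$.

**Theorem 2 (dependent arrivals).** In both models, Theorem 1(a) and (c) hold with $R_t$ replaced by
$$O\big(S^2L(S+\log t)/t+S\delta\big),$$
where the constant depends only on $\mu$.

For adversarial arrivals, the errors are measured by ratios $\rho_{\rm EF},\rho_{\rm Prop},\rho_{\rm NW},\rho_{\rm Core}$. Each is the infimum of factors $\rho\ge1$ for which the corresponding property holds exactly once every $U_i$ is replaced by $\rho U_i$.

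**Theorem 3 (adversarial arrivals).** We always have $\rho_{\rm Prop}\le 1/S+(1-1/S)\rho_{\rm EF}$.

(a) Suppose each agent's positive values are at least $\varepsilon$ times her largest value. Then, as $W=\min_iW_i\to\infty$,
$$\rho_{\rm EF}\le1+2\log(1/\varepsilon)+O_{S,\varepsilon}(1/W),\qquad \rho_{\rm NW},\rho_{\rm Core}\le n\rho_{\rm EF}.$$

(b) Suppose instead that PACE and the competing allocations start from seed utilities $U_i^0\ge\xi>0$. Then $\rho_{\rm EF}\le\max(1,\kappa)$ and $\rho_{\rm NW},\rho_{\rm Core}\le1+\kappa$, where
$$\kappa=\min\Big\{\frac1\xi+\log(1+t/\xi),\ \frac{\log(1+t/\xi)}{\xi\log(1+1/\xi)}\Big\}.$$

### Previous work and what is new

The main theorem of Yang, Liao, Gao and Kroer [1] is the convergence of PACE under i.i.d. arrivals, with its extension to the other input models. Theorem 1 above implies their Theorems 1–4, Theorem 2 their Theorems 5–6, and Theorem 3 their Theorems 7, 9, 11 and 12. Together these cover their summary table of guarantees. We do not revisit their lower bounds, applications or supplementary market results.

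They treat $\mu$ and the weights as constants, so that $S$ and $h$ are $\Theta(n)$. With that convention the mean-square bounds compare as follows, up to constants.

| Quantity | Bound in [1] | Bound here |
|---|---|---|
| Utilities, i.i.d. | $n^4\log n\log t/t$ | $n^2\min(\log t,n)/t$ (with §6) |
| Multipliers, i.i.d. | $n^4\log n\log t/t$ | $n^4\log t/t$ |
| Utilities, ergodic | $n^4L\log n\log t/t+n^3\delta$ | $n^2L(n+\log t)/t+n\delta$ |
| Utilities, block | $n^4L^2\log n\log t/t+n^3\delta$ | $n^2L(n+\log t)/t+n\delta$ |

The difficulty is that the multipliers are unbounded. Earlier finite-time analyses handle this in one of two ways.

*Changing the algorithm.* Gao, Kroer and Peysakhovich [2] and Liao, Gao and Kroer [3] project the multipliers onto a known box. Neely [4] gives a short Frank–Wolfe analysis for smooth objectives, and explicitly excludes the logarithm because of its singularity.

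*Proving stability first.* The proof in [1] shows that, with high probability, all multipliers stay in a box after $O(n\log t)$ rounds. It then rederives the dual-averaging inequality from that time on. Conditioning on the stability event destroys independence, which is repaired by total variation estimates. The envy bound needs further estimates on spending and on the whole trajectory.

Yang, Kumar and Kroer [5] recently proved $\widetilde O(1/t)$ average welfare regret for greedy allocation, which is PACE in the equal-weight Nash case. Their analysis also goes through high-probability stabilization of the iterates.

The new idea here is in Lemmas 1 and 2. PACE is unchanged when all multipliers are *rescaled* into a box, and the *clipped* multipliers dominate the rescaled ones. This makes Neely's telescoping argument valid from the first round for the unmodified algorithm. Utility convergence then needs no stability phase, conditioning or concentration inequality. All four fairness and efficiency bounds follow from a single quantity at the final time.

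Our potential is, up to affine changes, the conjugate function used in the dual-averaging analysis of [1]. What is new is that it works outside the box. The only probabilistic result we import is the Azuma–Hoeffding inequality, used once for the probability in Theorem 1(b).

## 2. Convergence under i.i.d. arrivals

For $\alpha\ge0$ put $p(\alpha,v)=\max_i\alpha_iv_i$ and
$$P(\alpha)=\mathbb E_Q\,p(\alpha,v)=\max_{y\in K}\langle\alpha,y\rangle .$$
Then
$$P(\alpha)\ge\langle\alpha,u^*\rangle,\qquad P(\alpha)\ge\mu\|\alpha\|_\infty,\qquad P(\beta^*)=\langle\beta^*,u^*\rangle=S. \tag{1}$$
The last identity is the first-order optimality condition for $u^*$. In particular, $\beta_i^*\le S/\mu\le h/16$.

Define the clipped logarithm
$$F(u)=\sum_i\int_0^{u_i}\min(B_i/s,\,h)\,ds .$$
It is concave, $F(0)=0$, and its gradient is $h^2$-Lipschitz. Hence
$$F(y)\ge F(u)+\langle\nabla F(u),y-u\rangle-\tfrac{h^2}{2}\|y-u\|^2. \tag{2}$$
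The integrand is at most $\sqrt{hB_i/s}$, so Cauchy–Schwarz gives
$$0\le F\le2\sqrt{hS}=h\mu/2\quad\text{on }\Sigma. \tag{3}$$

Call $u$ *regular* if $u_i\ge B_i/h$ for all $i$, so that nothing is clipped. The vector $u^*$ is regular. Define the rescaled multipliers
$$\alpha(u)=\min\{1,\ h/\|\beta(u)\|_\infty\}\,\beta(u).$$
If $u$ has a zero coordinate, set instead $\alpha(u)=he_j$, where $j$ is the first such coordinate. Thus $\alpha(u)=\nabla F(u)$ when $u$ is regular, and $\|\alpha(u)\|_\infty=h$ otherwise.

### The one-step inequality

**Lemma 1.** If $u=cU^{\tau-1}$ with $c>0$, then $\langle\nabla F(u),g^\tau\rangle\ge p(\alpha(u),v^\tau)$.

*Proof.* The winner maximizes $\alpha_i(u)v_i^\tau$. For $u>0$ this holds because rescaling does not change the maximizer. Otherwise it holds because the first agent with zero utility wins whenever her value is positive. So $\langle\alpha(u),g^\tau\rangle=p(\alpha(u),v^\tau)$. Finally, $\nabla F(u)\ge\alpha(u)$ coordinatewise. ∎

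**Lemma 2.** For every $u\in\Sigma$,
$$\Phi(u):=F(u)-\langle\nabla F(u),u\rangle+P(\alpha(u))\ \ge\ F(u^*).$$

*Proof.* If $u$ is regular, (1) and concavity give
$$\Phi(u)\ge F(u)+\langle\nabla F(u),u^*-u\rangle\ge F(u^*).$$
Otherwise, concavity gives $F(u)-\langle\nabla F(u),u\rangle\ge F(0)=0$. By (1) and (3), $P(\alpha(u))\ge h\mu\ge F(u^*)+h\mu/2$. ∎

Put $\alpha^\tau=\alpha(\bar u^{\tau-1})$ and $N_\tau=P(\alpha^\tau)-p(\alpha^\tau,v^\tau)$. Since $\bar u^\tau-\bar u^{\tau-1}=(g^\tau-\bar u^{\tau-1})/\tau$, inequality (2) and Lemma 1 give
$$\tau F(\bar u^\tau)-(\tau-1)F(\bar u^{\tau-1})\ \ge\ \Phi(\bar u^{\tau-1})-N_\tau-h^2/\tau. \tag{4}$$
Apply Lemma 2 and sum over $\tau$. For every arrival process,
$$F(u^*)-\mathbb EF(\bar u^t)\ \le\ R_t+\frac1t\sum_{\tau=1}^t\mathbb EN_\tau. \tag{5}$$
For i.i.d. arrivals $\mathbb EN_\tau=0$, because $\alpha^\tau$ depends only on earlier items.

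### From the potential to distances

For $u\in K^\gamma$ define
$$D(u)=F(u^*)+\langle\beta^*,u-u^*\rangle-F(u),\qquad \Lambda(u)=\frac1t\sum_\tau p(\beta^*,v^\tau)-\langle\beta^*,u\rangle .$$
They are nonnegative, by concavity and feasibility respectively. Their sum is the *gap*
$$\Gamma(u)=F(u^*)-F(u)+\frac1t\sum_\tau\big(p(\beta^*,v^\tau)-S\big).$$
The last term has mean zero by (1). So $\mathbb E\Gamma(\bar u^t)$ equals the left side of (5).

**Lemma 3.** For $u\in K^\gamma$ we have $\|u-u^*\|^2\le2D(u)$ and $\|u-u^\gamma\|^2\le8\Gamma(u)$. If $u$ and $u^\gamma$ are regular, then also $\|\beta(u)-\beta^*\|^2$ and $\|\beta(u)-\beta^\gamma\|^2$ are at most $8h^2\Gamma(u)$.

*Proof.* Let $r_i=u_i/u_i^*$ and
$$\psi(r)=r-1-\log r=\int_1^r\frac{s-1}{s}\,ds\ \ge\ \frac{(r-1)^2}{2\max(1,r)}. \tag{6}$$
The function $D$ is a sum of nonnegative convex functions of the individual coordinates. The $i$th vanishes at $u_i^*$, and equals $B_i\psi(r_i)$ for $u_i\ge B_i/h$.

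If $u$ is not regular, then some $u_i<B_i/h\le u_i^*/16$, so $D(u)\ge\psi(1/16)>1$. Both utility bounds then follow from the diameter of $\Sigma$.

If $u$ is regular, write $\beta=\beta(u)$. By (6),
$$(u_i-u_i^*)^2\le2u_i^*\max(u_i^*,u_i)\,\psi(r_i),\qquad (\beta_i-\beta_i^*)^2\le2\beta_i\max(\beta_i,\beta_i^*)\,\psi(r_i).$$
Hence $\|u-u^*\|^2\le2D(u)$ and $\|\beta-\beta^*\|^2\le2h^2D(u)$. Moreover, clipping affects $F(u^\gamma)-F(u)$ only in coordinates where $u_i^\gamma<u_i$, and there it reduces the loss. Thus
$$\Gamma(u)-\Gamma(u^\gamma)=F(u^\gamma)-F(u)\ge\sum_iB_i\log(u_i^\gamma/u_i)\ge0. \tag{7}$$
So $D(u^\gamma)\le\Gamma(u)$. Apply the bounds already proved to $u^\gamma$ and use the triangle inequality. ∎

**Proof of Theorem 1(a).** By (5), $\mathbb E\Gamma(\bar u^t)\le R_t$. Apply Lemma 3. ∎

**Proof of Theorem 1(b).** Let $A$ be the event that $\bar u^t$ and $u^\gamma$ are both regular. Let $j_\tau$ be the least-indexed minimizer of $U_j^{\tau-1}/B_j$.

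If $\bar u^t$ is not regular, then neither is $U^{\tau-1}/t$ for any $\tau\le t$. Lemma 1 and (2) give
$$F(U^\tau/t)-F(U^{\tau-1}/t)\ge hv^\tau_{j_\tau}/t-h^2/(2t^2).$$
Summing and using (3) gives $\frac1t\sum_\tau v^\tau_{j_\tau}\le\mu/2+h/(2t)\le3\mu/4$.

If $u^\gamma$ is not regular, then (1) for the empirical distribution shows that $\frac1t\sum_\tau v_i^\tau\le S/h\le3\mu/4$ for some $i$.

Each of these $n+1$ averages has terms in $[0,1]$ with conditional means at least $\mu$. By Azuma–Hoeffding, $\Pr(A^c)\le(n+1)e^{-x}$, where $x=\mu^2t/8\ge4S/\mu$. Also $t(n+1)e^{-x}\le x^3e^{-x}<2$. Since $t\ge32$, we get $\Pr(A)\ge15/16$. Lemma 3 now bounds both conditional expectations by $8h^2R_t/\Pr(A)\le9h^2R_t$. ∎

## 3. Fairness and efficiency

Theorem 1(c) follows from Jensen's inequality and the next deterministic lemma.

**Lemma 4.** With $\Gamma=\Gamma(\bar u^t)$, we have $\eta\le5t\sqrt\Gamma$.

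*Proof.* Since $\eta\le t$, assume $\Gamma\le1/4$. Then $\bar u^t$ is regular. As $\psi(2)>1/4$, each $r_i=\bar u_i^t/u_i^*$ is at most $2$. So (6) gives $|r_i-1|\le2\sqrt\Gamma$.

*Envy.* The quantity $t\Lambda(\bar u^t)$ is the sum of the nonnegative terms $p(\beta^*,v^\tau)-\langle\beta^*,g^\tau\rangle$. Therefore
$$\beta_i^*U_{ik}\le\sum_{\tau\in T_k}p(\beta^*,v^\tau)\le\beta_k^*U_k+t\Gamma=t(B_kr_k+\Gamma).$$
Since $\beta_i^*\ge1$ and $B_k\ge1$,
$$U_{ik}/B_k-U_i/B_i\le t(r_k-r_i+\Gamma)/\beta_i^*\le5t\sqrt\Gamma .$$

*Nash welfare.* By (7), $\mathrm{NW}(\bar u^t)\ge e^{-\Gamma/S}\,\mathrm{NW}(u^\gamma)$. So the error is at most $t\Gamma$.

*Core and proportionality.* Suppose $C$ attains averaged utilities $y$ using a fraction $\theta=B(C)/S$ of each item. Then $y/\theta\in K^\gamma$, so first-order optimality of $u^\gamma$ gives $\sum_{i\in C}B_iy_i/u_i^\gamma\le B(C)$. Thus $C$ cannot improve on $u^\gamma$. By Lemma 3, the core error is at most $t\sqrt{8\Gamma}$. Singleton coalitions give proportionality. ∎

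## 4. Dependent arrivals

Inequality (5) and Lemmas 3 and 4 hold for every arrival process. It remains to bound $\sum_\tau\mathbb EN_\tau$. We use the standard device of freezing a slowly varying function, as in [1, 3]. Constants in this section depend only on $\mu$.

**Lemma 5.** Let $f_\tau:[0,1]^n\to[0,1]$ be determined by $v^1,\dots,v^{\tau-1}$. Suppose that $\sum_{\tau<t}\|f_{\tau+1}-f_\tau\|_\infty\le V$ on every path. In both dependent models,
$$\mathbb E\sum_\tau\Big(\int f_\tau\,dQ-f_\tau(v^\tau)\Big)\le\delta t+L(2V+1).$$

*Proof.* In the ergodic model, discard the first $L$ terms at cost at most $L$, and put $\tau'=\tau-L+1$. In the block model, let $\tau'$ be the first round of the block containing $\tau$. Replacing every $f_\tau$ by $f_{\tau'}$ changes the sum by at most $2LV$. Now condition on the items before round $\tau'$, term by term or block by block. The definition of the model bounds the new expected sum by $\delta t$. ∎

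The vectors $\alpha^\tau$ vary slowly once the *cumulative* vector $U^{\tau-1}$ is regular. Let $\sigma\ge1$ be the number of rounds $\tau\le t$ in which it is not. These are the first $\sigma$ rounds.

**Lemma 6.** $\mathbb E\sigma=O(n^2L+\delta t)$.

*Proof.* Let $m=\lceil4n/\mu\rceil$. For each $i$, mark the quantiles of $v_i$ under $Q$ at levels $1/m,2/m,\dots,1$. The marks cut the line into open intervals, each of probability at most $1/m$.

For $\tau\le\sigma$, let $J_i$ be the interval containing the points immediately to the right of $U_i^{\tau-1}$. Let $k$ be the first agent with $U_k^{\tau-1}<B_k/h$. Let $f_\tau$ be the indicator of
$$\{v:\ v_k\ge\mu/2\ \text{ and }\ v_i\notin J_i\text{ for all }i\}.$$
This set has $Q$-probability at least $\mu/2-n/m\ge\mu/4$. Put $f_\tau=0$ for $\tau>\sigma$.

If $f_\tau(v^\tau)=1$, then the score of $k$ exceeds $h\mu/2\ge S$. So the winner $w$ has $v_w^\tau>U_w^{\tau-1}$. As $v_w^\tau\notin J_w$, her utility reaches a new mark. Hence $\sum_\tau f_\tau(v^\tau)\le nm$.

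The function $f_\tau$ changes only when some $U_i$ reaches a new mark or reaches $B_i/h$. Lemma 5 with $V=nm+n$ gives
$$\tfrac\mu4\,\mathbb E\sigma\le nm+\delta t+L(2nm+2n+1).\qquad∎$$

**Proof of Theorem 2.** For $\tau>\sigma$ we have $\alpha_i^\tau=M/z_i$, where
$$z_i=U_i^{\tau-1}/B_i\in[1/h,t],\qquad M=\min(\tau-1,\ h\min_kz_k)\in[1,t].$$
All of these quantities are nondecreasing in $\tau$.

Take $f_\tau=p(\alpha^\tau,\cdot)/h$ for $\tau>\sigma$, and $f_\tau=0$ otherwise. Since $|a-b|\le|\log a-\log b|$ on $(0,1]$, Lemma 5 applies with $V=1+\log t+n\log(ht)$. Using $N_\tau\le h$ in the first $\sigma$ rounds,
$$\sum_\tau\mathbb EN_\tau\le h\big(\mathbb E\sigma+\delta t+L(2V+1)\big)=O\big(S^2L(S+\log t)+S\delta t\big).$$
Insert this in (5) and apply Lemmas 3 and 4. ∎

## 5. Adversarial arrivals

The integral bound and the summation of scores below come from [1]. We apply them directly, without the reduction to two agents, the reordering of items or the extremal program used there.

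**Proof of Theorem 3.** We need three facts.

First, fix $i\ne k$ and put $c=B_kU_i/B_i$. The allocation rule and $U_i^{\tau-1}\le U_i$ give
$$v_i^\tau\,U_k^{\tau-1}\le c\,v_k^\tau\qquad(\tau\in T_k). \tag{8}$$

Second, let $Z\ge0$ be nonincreasing. A left Riemann sum with steps at most $1$ satisfies
$$\sum_{\tau\in T_k}v_k^\tau Z(U_k^{\tau-1})\le Z(U_k^0)+\int_{U_k^0}^{U_k}Z(s)\,ds. \tag{9}$$
Indeed, the error of each step is at most $Z(U_k^{\tau-1})-Z(U_k^\tau)$, and these differences telescope.

Third, let $\pi=\max_Y\frac1S\sum_iB_iY_i/U_i$, where $Y$ ranges over the total utilities obtainable from the items. The AM–GM inequality gives $\rho_{\rm NW}\le\pi$. A coalition using its share has $\sum_{i\in C}B_iY_i/U_i\le\pi B(C)$, so $\rho_{\rm Core}\le\pi$. With seeds, both bounds become $1+\pi$, because $U_i^0\le U_i$.

The bound on $\rho_{\rm Prop}$ follows by summing the envy bounds in $W_i=\sum_kU_{ik}$.

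*Part (a).* Rescaling one agent's values changes neither PACE nor the ratios. So scale each agent's largest value up to $1$. All positive values then lie in $[\varepsilon,1]$. Define
$$Z(s)=\begin{cases}1/\varepsilon,&0\le s\le\varepsilon c,\\ c/s,&\varepsilon c<s\le c/\varepsilon,\\ 0,&s>c/\varepsilon.\end{cases}$$
If $\tau\in T_k$ and $v_i^\tau>0$, then $v_i^\tau,v_k^\tau\in[\varepsilon,1]$. So (8) gives $v_i^\tau\le v_k^\tau Z(U_k^{\tau-1})$. By (9),
$$U_{ik}\le\big(1+2\log(1/\varepsilon)\big)B_kU_i/B_i+1/\varepsilon .$$
Summing over $k$ shows that $U_i=\Omega_{S,\varepsilon}(W_i)$ once $W_i\ge2n/\varepsilon$. This gives the envy ratio. Finally, $Y_i\le W_i$ gives $\pi\le n\rho_{\rm Prop}\le n\rho_{\rm EF}$.

*Part (b).* For $\tau\in T_k$ put $x_\tau=v_k^\tau/U_k^{\tau-1}\le1/\xi$. We claim that $\sum_{\tau\in T_k}x_\tau\le\kappa$. The first bound in $\kappa$ is (9) with $Z(s)=1/s$. The second holds because $x/\log(1+x)$ is increasing and $\sum_{\tau\in T_k}\log(1+x_\tau)\le\log(1+t/\xi)$.

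Now (8) gives $U_{ik}\le\kappa c$, which is the envy bound. Also
$$S\pi\le\sum_\tau\max_i\frac{B_iv_i^\tau}{U_i^{\tau-1}}=\sum_kB_k\sum_{\tau\in T_k}x_\tau\le S\kappa.\qquad∎$$

## 6. The optimal rate

Theorems 1–3 are now proved. The final section of [1] asks whether the $\widetilde O(1/t)$ mean-square rate is optimal. Keeping the slack in Lemma 2 answers this.

**Theorem 4.** For i.i.d. arrivals,
$$\mathbb E\|\bar u^t-u^*\|^2\le2h^3/t,\qquad \mathbb E\|\bar u^t-u^\gamma\|^2\le4h^3/t .$$
There is a two-agent instance on which every algorithm has $\mathbb E\|\bar u^t-u^*\|^2\ge1/(4t)$.

*Proof.* We first show that $\Phi(u)-F(u^*)\ge D(u)/h$ on $\Sigma$.

If $u$ is not regular, the left side is at least $h\mu/2$, while $D(u)\le F(u^*)+\|\beta^*\|_\infty\le h\mu$.

If $u$ is regular, the left side is at least
$$F(u)+\langle\nabla F(u),u^*-u\rangle-F(u^*)=\sum_iB_i\psi(1/r_i).$$
Here $\psi(1/r)=\int_1^r(s-1)s^{-2}ds\ge\psi(r)/\max(1,r)$ and $r_i\le\beta_i^*\le h$. The claim follows.

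Let $d_\tau=\mathbb ED(\bar u^\tau)$. Since $\mathbb E\langle\beta^*,g^\tau\rangle\le S$ by (1), inequality (4) gives
$$\tau d_\tau\le(\tau-1-1/h)\,d_{\tau-1}+h^2/\tau .$$
Thus $d_1\le h^2$, and induction gives $d_\tau\le h^3/\tau$. Lemma 3 gives the first bound.

Next, let $y\in K^\gamma$ be the utility vector obtained by applying a rule that attains $u^*$ to the realized items. It is an average of i.i.d. vectors in $\Sigma$ with mean $u^*$, so $\mathbb E\|y-u^*\|^2\le1/t$. By (2), $\mathbb E\Gamma(y)\le h^2/(2t)$. By Lemma 3, $\mathbb E\|y-u^\gamma\|^2\le4h^2/t$. The triangle inequality in $L^2$ and $h\ge16$ give the second bound.

For the lower bound, take equal weights and let each item be $(1,0)$ or $(0,1)$ with equal probability. Then $u^*=(1/2,1/2)$. If $q$ is the fraction of items of the first kind, some agent falls short of $1/2$ by at least $|q-1/2|$. Finally, $\mathbb E(q-1/2)^2=1/(4t)$. ∎
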